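\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{note}{Note}[section]
\newcommand{\eps}{\varepsilon}

\title{Good 2-lifts from the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Linial proved that the edges of any graph of maximal degree $d$ can be signed so that the signed adjacency matrix has spectral radius $O(\sqrt{d\log^3 d})$. We give a short calculus proof of their theorem, with the stronger bound $4\sqrt d$. Let the edge weights vary in an interval $[-\eps,\eps]$, and maximize $\log\det(I-X^2)$ plus a multiple of the sum of the squared weights, where $X$ is the weighted adjacency matrix. The first and second derivative tests, applied to one edge at a time, show that every weight is $\pm\eps$.

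A discrete version of the argument finds a signing of spectral radius $O(\sqrt d)$ in deterministic polynomial time. A closer look at the second derivative lowers the existence bound to $\sqrt{(1+\sqrt2)(2d+3)}$, which is asymptotically $2.197\ldots\sqrt d$.
\end{abstract}

\noindent{\em Keywords:} Signed Graphs, 2-Lifts, Expander Graphs, Barrier Functions.

\section{Introduction}

A $d$-regular graph is a good expander when all its eigenvalues, apart from the largest, are small in absolute value. For large graphs one cannot do better than $2\sqrt{d-1}-o(1)$ \cite{Nilli}. Bilu and Linial \cite{BL} proposed to build expanders by repeatedly passing to a $2$-lift. Such a lift is specified by a choice of signs on the edges, and the eigenvalues it adds are those of the signed adjacency matrix. Their main theorem (Theorem 3.1 in the arXiv version) says that every graph of maximal degree $d$ has a signing of spectral radius $O(\sqrt{d\log^3 d})$. They use the Local Lemma to control vectors with entries $0,\pm1$, and a dyadic decomposition to reach all real vectors.

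The logarithms were first removed by means of interlacing polynomials. Marcus, Spielman and Srivastava \cite{MSS} obtained $2\sqrt{d-1}$ for bipartite graphs, and Ravichandran and Srivastava \cite{RS} obtained $2\sqrt{2(d-1)}$ without assuming bipartiteness; see also \cite{LZ}. Huang \cite{Huang} derived the latter bound by a reduction to the bipartite theorem. The bound $2\sqrt{d-1}$, conjectured in \cite{BL} for all regular graphs, is now known to fail \cite{Xu,Bei1}.

Elementary proofs appeared recently. Jadbabaie, Saberi and Sra \cite{JSS} build a signing by random insertions and deletions of vertices, guided by determinants. Beiruty \cite{Bei1} turned their determinant weight into an extremal argument giving $(1+\sqrt2)\sqrt{d-1}$. His is the simplest earlier proof we know of, and the closest to ours. It selects a signed induced subgraph of highest score and shows that one more vertex can be added. For this it uses the cofactor formula, a lower bound on the diagonal of an inverse, Schur complements with their positivity criterion, and random signs on the new edges. A refinement \cite{Bei2} gives $\sqrt{5(d-1)}$ in deterministic polynomial time.

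Here we show that the insertion and deletion of vertices can be dispensed with, along with all the tools just listed. We maximize one explicit smooth function of the edge weights, and the maximizer is the desired signing, up to scale (Theorem \ref{main}). The proof uses the first two derivatives of this function in a single variable, and the inequality $R_{uv}^2\le R_{uu}R_{vv}$ for a positive semidefinite matrix $R$. It involves no probability, induction or rounding, and it treats both ends of the spectrum together.

Two ideas are borrowed. The barrier $\det(I-X^2)$ comes from \cite{JSS}, and maximizing it against a reward for progress comes from \cite{Bei1}; in \cite{Bei2} the reward also counts edges. Optimizing a potential over fractional signings, with curvature forcing progress, is a known method in discrepancy theory \cite{PV,EJ,JSS}, and \cite{Kat,ReisSong} use a minimizer of the potential to prove existence. In the matrix results of \cite{EJ,JSS} the potential is itself the value of an optimization problem, and a direction of descent has to be constructed. What we add is that for graph signings a closed formula and the coordinate directions suffice, because the first derivatives supply exactly the estimate that the second derivatives require.

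Section \ref{sec-def} fixes the notation. The theorem of Bilu and Linial is proved in sub-section \ref{sub-exist}, using only identity (\ref{det}) from sub-section \ref{sub-prel}. The remainder is not needed for that proof: sub-section \ref{sub-alg} gives the algorithm and the resulting expanders, and section \ref{sec-refl} treats weighted graphs and improves the constant.

\section{Definitions}\label{sec-def}

Throughout, $G=(V,E)$ is a finite simple graph of maximal degree $d\ge1$, with adjacency matrix $A$. For a real symmetric matrix $X$ we write $\|X\|$ for the spectral radius. Thus $\|X\|<1$ if and only if $I-X$ and $I+X$ are both positive definite.

A {\em signing} is a map $s:E\to\{-1,1\}$, and $A_s$ is obtained from $A$ by writing $s(uv)$ in positions $(u,v)$ and $(v,u)$ for each edge $uv$. The corresponding {\em $2$-lift} has vertex set $V\times\{-1,1\}$, with $(u,i)$ joined to $(v,s(uv)i)$ for each $uv\in E$ and $i=\pm1$.

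Given $\eps>0$, a {\em weighting} is a real symmetric matrix $X$, indexed by $V$, such that $|X_{uv}|\le\eps$ for $uv\in E$ and all other entries are zero. When $\|X\|<1$ we put
\[
P=(I-X)^{-1},\qquad Q=(I+X)^{-1}.
\]
Both matrices are positive definite.

\section{Good $2$-Lifts and Good Expanders}

\subsection{Preliminaries}\label{sub-prel}

The adjacency matrix of a $2$-lift sends $(x,x)$ to $(Ax,Ax)$ and $(x,-x)$ to $(A_sx,-A_sx)$. Hence, as observed in \cite{BL}, its spectrum is the union of those of $A$ and $A_s$, with multiplicities. A good lift is therefore a signing with $\|A_s\|$ small.

Let $M$ be positive definite, $R=M^{-1}$, and $H=e_ue_v^T+e_ve_u^T$ with $u\ne v$. The matrix $I+tRH$ agrees with $I$ outside columns $u$ and $v$, so its determinant is a $2\times2$ determinant:
\begin{equation}\label{det}
\frac{\det(M+tH)}{\det M}=(1+tR_{uv})^2-t^2R_{uu}R_{vv}.
\end{equation}
Consequently the first two derivatives of $\log\det(M+tH)$ at $t=0$ are $2R_{uv}$ and $-2(R_{uu}R_{vv}+R_{uv}^2)$.

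\subsection{A good $2$-lift for every graph}\label{sub-exist}

\begin{theorem}\label{main}
If $G$ has maximal degree $d\ge1$, then $\|A_s\|<4\sqrt d$ for some signing $s$.
\end{theorem}

Fix $c,\eps>0$. Among the weightings with $\|X\|<1$, let $X$ maximize
\[
F(X)=\log\det(I-X)+\log\det(I+X)+c\sum_{uv\in E}X_{uv}^2 ,
\]
where each edge is counted once. The maximum is attained, since the weightings form a compact set, $F(0)=0$, and $F\to-\infty$ as $\|X\|\to1$. Regard $F$ as a function of a single edge weight $X_{uv}=X_{vu}$, the others being fixed. By (\ref{det}),
\begin{align}
\tfrac12F'&=cX_{uv}-P_{uv}+Q_{uv},\label{first}\\
\tfrac12F''&=c-P_{uu}P_{vv}-P_{uv}^2-Q_{uu}Q_{vv}-Q_{uv}^2.\label{second}
\end{align}
Each formula yields one lemma about the maximizer.

\begin{lemma}\label{lem-first}
Every vertex $u$ satisfies $P_{uu}+Q_{uu}\le 2+cd\eps^2$.
\end{lemma}

\begin{lemma}\label{lem-second}
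If an edge $uv$ has $|X_{uv}|<\eps$, then $c<2(P_{uu}+Q_{uu})(P_{vv}+Q_{vv})$.
\end{lemma}

\begin{proof}[Proof (Theorem \ref{main})]
Take $c=32$ and $\eps=1/(4\sqrt d)$. The bound in Lemma \ref{lem-first} is then $4$, so an edge with $|X_{uv}|<\eps$ would give $32<2\cdot4\cdot4$. Hence $X=\eps A_s$ for a signing $s$, and $\|A_s\|<1/\eps$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem-first})]
Any weight may be moved slightly towards zero, so $X_{uv}F'\ge0$. By (\ref{first}) this gives $X_{uv}(P_{uv}-Q_{uv})\le c\eps^2$. Sum over the neighbors $v$ of $u$ to get $(XP-XQ)_{uu}\le cd\eps^2$, and substitute $XP=P-I$ and $XQ=I-Q$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{lem-second})]
This weight may be moved slightly in either direction, so $F''\le0$. Since $P$ and $Q$ are positive definite, $P_{uv}^2\le P_{uu}P_{vv}$ and $Q_{uv}^2\le Q_{uu}Q_{vv}$. By (\ref{second}),
\[
c\le 2(P_{uu}P_{vv}+Q_{uu}Q_{vv})<2(P_{uu}+Q_{uu})(P_{vv}+Q_{vv}).\qedhere
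\]
\end{proof}

The theorem is tight up to the factor $4$ for every graph, since $A_s$ always has a row of Euclidean length $\sqrt d$.

\subsection{An explicit construction}\label{sub-alg}

Bilu and Linial also find their signing in polynomial time, under a sparsity assumption on $G$. Algorithms for all graphs, with better constants than the one below, appear in \cite{JSS,Bei2}. We include the following because it recovers the algorithmic statement with little extra work.

\begin{theorem}\label{alg}
A signing with $\|A_s\|<12\sqrt d$ can be found in deterministic polynomial time.
\end{theorem}

Let $\eps=1/(12\sqrt d)$. Call a weighting {\em admissible} if $\|X\|<1$ and all its entries lie in $\{0,\eps,-\eps\}$. If $m(X)$ edges have nonzero weight, put
\[
\Phi(X)=(1+1/d)^{m(X)}\det(I-X)\det(I+X).
\]
This is a discrete counterpart of $e^F$. The step of clearing a vertex, used next, is taken from \cite{JSS,Bei2}.

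\begin{lemma}\label{lem-move}
Let $X$ be admissible, and let $uv$ be an edge of weight zero. Consider four moves: set all weights at $u$ to zero, do so at $v$, give $uv$ weight $\eps$, or give it weight $-\eps$. One of them keeps $X$ admissible and multiplies $\Phi$ by at least $1+\frac1{3d}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{expand}
P=I+X+X^2P,\qquad Q=I-X+X^2Q,
\end{equation}
and $X^2P$, $X^2Q$ are positive semidefinite. So all diagonal entries of $P$ and $Q$ are at least $1$.

Clearing the weights at a vertex $w$ does not increase $\|X\|$. By the cofactor formula it multiplies the product of the two determinants by $P_{ww}Q_{ww}$. It multiplies the remaining factor of $\Phi$ by at least $(1+1/d)^{-d}>1/3$. Hence we are done if $P_{ww}Q_{ww}\ge4$ for $w=u$ or $w=v$.

Otherwise $P_{uu},P_{vv},Q_{uu},Q_{vv}$ are all below $4$. By positive definiteness, so are $|P_{uv}|$, $|Q_{uv}|$ and $|P_{uv}Q_{uv}|$. Give $uv$ weight $t$, where $|t|\le\eps\le1/12$. By (\ref{det}), the two determinants are multiplied by at least
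\[
1-2tP_{uv}-16t^2\qquad\mbox{and}\qquad 1+2tQ_{uv}-16t^2 .
\]
Both expressions are positive for all such $t$, so no eigenvalue reaches $\pm1$ as $t$ moves from $0$ to $\pm\eps$. The average of their product over $t=\pm\eps$ is
\[
(1-16\eps^2)^2-4\eps^2P_{uv}Q_{uv}\ge1-48\eps^2=1-\frac1{3d}.
\]
The better sign thus multiplies $\Phi$ by at least $(1+\frac1d)(1-\frac1{3d})\ge1+\frac1{3d}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{alg})]
Start from $X=0$, where $\Phi=1$, and apply Lemma \ref{lem-move} as long as some edge has weight zero. Since $\det(I-X^2)\le1$, we always have $\Phi\le(1+\frac1d)^{|E|}\le(1+\frac1{3d})^{3|E|}$. So we stop after at most $3|E|$ moves, at some $X=\eps A_s$ with $\|X\|<1$. The matrix $144d(I-X^2)$ has integer entries of size $O(d)$. Its leading principal minors, computable in polynomial time, decide admissibility and give the exact value of $\Phi$.
\end{proof}

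\begin{corollary}
Given $d\ge2$ and $i\ge0$, one can construct, in time polynomial in $n=(d+1)2^i$, a $d$-regular graph on $n$ vertices all of whose eigenvalues except the largest lie in $(-12\sqrt d,12\sqrt d)$.
\end{corollary}

\begin{proof}
Follow the scheme of \cite{BL}: begin with $K_{d+1}$, whose eigenvalues are $d$ (once) and $-1$, and lift $i$ times using Theorem \ref{alg}.
\end{proof}

\section{Reflections on Theorem \ref{main}}\label{sec-refl}

\subsection{What the proof uses}

The barrier in $F$ is concave and keeps the spectrum inside $(-1,1)$. The quadratic term is convex and pushes the weights to $\pm\eps$. The curvature of the barrier along an edge is controlled by the diagonals of $P$ and $Q$, and Lemma \ref{lem-first} bounds these even if an eigenvalue of $X$ is very close to $\pm1$. This is why the number of vertices never appears.

\begin{note}
The degree enters only through the bound on $\sum_vX_{uv}^2$. Let $W$ be real symmetric with zero diagonal, and with rows of Euclidean length at most $\sigma>0$. Under the constraints $|X_{uv}|\le|W_{uv}|/(4\sigma)$, the same proof gives a symmetric signing of the entries of $W$ with spectral radius below $4\sigma$. For earlier results of this type see \cite{Muk}.
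\end{note}

\subsection{A sharper constant}

Lemma \ref{lem-second} ignores the fact that $F'=0$ at an interior weight. Taking this into account gives a bound that is below the $\sqrt{5(d-1)}$ of \cite{Bei2}, the best we know of, for all $d\ge72$.

\begin{theorem}
If $G$ has maximal degree $d\ge1$, then $\|A_s\|<\sqrt{(1+\sqrt2)(2d+3)}$ for some signing $s$.
\end{theorem}

\begin{proof}
Let $X$ maximize $F$, with $c$ and $\eps$ to be chosen, and suppose that $x=X_{uv}$ has $|x|<\eps$ for some edge $uv$. Let $a_w$ and $b_w$ be the diagonal entries of the positive semidefinite matrices $X^2P$ and $X^2Q$, and let $p$ and $q$ be their $(u,v)$ entries. By (\ref{expand}),
\[
P_{ww}=1+a_w,\quad Q_{ww}=1+b_w,\quad P_{uv}=p+x,\quad Q_{uv}=q-x .
\]
Lemma \ref{lem-first} says that $a_w+b_w\le cd\eps^2$. The equation $F'=0$ says that $p-q=(c-2)x$, whence
\[
P_{uv}^2+Q_{uv}^2=2pq+(1+(c-1)^2)x^2 .
\]
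Moreover $2pq\le2\sqrt{a_ua_vb_ub_v}\le a_ub_v+a_vb_u$. Substituting in $F''\le0$, we obtain
\begin{align*}
c&\le(1+a_u)(1+a_v)+(1+b_u)(1+b_v)+a_ub_v+a_vb_u+(1+(c-1)^2)\eps^2\\
&=1+(1+a_u+b_u)(1+a_v+b_v)+(1+(c-1)^2)\eps^2\\
&\le1+(1+cd\eps^2)^2+(1+(c-1)^2)\eps^2 .
\end{align*}
Now put $\beta=1+\sqrt2$ and $\delta=3/(2d+3)$, and choose $c=1+\beta^2=2\sqrt2\,\beta$ and $\eps^{-2}=\beta(2d+3)$. Then $1+cd\eps^2=\beta-\sqrt2\,\delta$ and $1+(c-1)^2=6\beta^2$, so the last line equals
\[
1+(\beta-\sqrt2\,\delta)^2+2\beta\delta=c-2\delta(1-\delta)<c .
\]
This contradiction shows that $X=\eps A_s$ for a signing $s$, and $\|A_s\|<1/\eps$.
\end{proof}

\end{document}
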